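\documentclass{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=0.85in]{geometry}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue, urlcolor=red]{hyperref}

\title{Ulrich Sheaves on Families of Curves and the Hodge Filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma*}{Theorem A}
\newtheorem*{propb*}{Proposition B}
\newtheorem*{corc*}{Corollary C}
\newtheorem*{propd*}{Proposition D}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bE}{\mathbb{E}}
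\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\maketitle

\begin{abstract}
Every smooth projective curve has an Ulrich sheaf. We show that making such sheaves vary in a family of curves splits the Hodge filtration of the family, as long as the rank is invertible on the base. It follows that in characteristic $0$ a complete family of smooth curves of genus at least $2$ carries an Ulrich bundle exactly when it is isotrivial, and that in characteristic $p$ the rank is subject to a divisibility condition. For complex fibered surfaces we also give a sharp lower bound, valid in every rank, for the failure of the Ulrich condition on special fibers.
\end{abstract}

\section{Introduction}

Let $C \subseteq \mathbb{P}^{n}$ be a smooth projective curve. A vector bundle $\cE$ on $C$ is \textit{Ulrich} if its direct image under a general linear projection to $\mathbb{P}^{1}$ is trivial, or equivalently if $\cE(-1)$ has no cohomology. Such bundles always exist, since a general line bundle of degree $g-1$ on a curve of genus $g$ has no sections. Eisenbud, Schreyer and Weyman asked whether Ulrich sheaves exist on varieties of every dimension \cite{ESW}, and Kulkarni, Mustopa and Shipman related this question to Brill-Noether problems for finite covers of curves \cite{KMS}.

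The answer is now known to depend on the characteristic. Following a remark of Beauville \cite{Be}, Anghel used Bogomolov's inequality to produce complex surfaces with no Ulrich bundle \cite{An}, and Lopez extended his examples to higher dimension \cite{Lo}. On the other hand, Pine showed that every smooth polarized surface in positive characteristic has one \cite{Pi}.

An Ulrich bundle on a surface restricts to an Ulrich bundle on each member of a pencil of hyperplane sections. Anghel's examples therefore lead to the following question: \textit{on which families of curves is there a vector bundle that is Ulrich on every fiber?} (The analogous notion for families of hypersurfaces is studied in \cite{MM}.) The embedding plays no role here. For a family $\pi:X \to B$ we call a nonzero vector bundle on $X$ \textit{$\pi$-acyclic} if it has no cohomology on any fiber, and the question is whether such a bundle exists. Our main result is an obstruction that is linear in nature. It uses neither stability nor properness of the base.

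\begin{thma*}
Let $\pi:X \to B$ be a smooth projective family of curves of genus $g \geq 2$ over a noetherian scheme. If $X$ admits a $\pi$-acyclic bundle whose rank is invertible on $B$, then the Hodge sequence
\begin{equation}
\label{eq:hodge}
0 \to \pi_{\ast}\omega_{X/B} \to \cH^{1}_{\rm dR}(X/B) \to R^{1}\pi_{\ast}\cO_{X} \to 0
\end{equation}
splits as a sequence of $\cO_{B}$-modules.
\end{thma*}

The splitting is obtained from the trace of the square of the Szeg\H{o} kernel. On a single complex curve this construction is not new. For line bundles it is in Fay's book \cite{Fay}, and the passage from higher-rank Szeg\H{o} kernels to projective structures was studied by Ben-Zvi and Biswas \cite{BZB}. What we add is its use, over an arbitrary base, as an obstruction to the existence of Ulrich sheaves. The trace is a \textit{Bergman kernel} (Definition \ref{dfn:bergman}), and the next result shows that it satisfies no further constraint.

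\begin{propb*}
Let $C$ be a smooth complex projective curve of genus $g \geq 2$, and let $r \geq g(g+1)$. Then every Bergman kernel on $C$ comes from an acyclic bundle of rank $r$.
\end{propb*}

Theorem A settles the question above for complete families of smooth curves in characteristic $0$. We write $\lambda=c_{1}(\pi_{\ast}\omega_{X/B})$.

\begin{corc*}
Let $\pi:X \to B$ be as in Theorem A, where $B$ is a projective variety over an algebraically closed field $\bk$.
\begin{itemize}
\item[(i)] If $\bk$ has characteristic $0$, then $X$ admits a $\pi$-acyclic bundle if and only if all closed fibers of $\pi$ are isomorphic.
\item[(ii)] If $B$ is smooth of dimension $m \geq 1$ and the integer $\lambda^{m}$ is nonzero in $\bk$, then for any $m$ vector bundles on $X$ whose ranks are nonzero in $\bk$, there is a fiber on which all $m$ of them have nonzero cohomology.
\end{itemize}
In particular, if $B$ is a smooth curve in characteristic $p$ and $p \nmid \deg\lambda$, then the rank of any $\pi$-acyclic bundle is divisible by $p$.
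\end{corc*}

Over $\mathbb{C}$, the method of Beauville and Anghel gives a second proof of the nonexistence in (i). This proof allows singular fibers and is quantitative. It is close to Moriwaki's use of the relative Bogomolov inequality \cite{Mo}. Let $\sigma(X)=K_{X}^{2}-8\chi(\cO_{X})$ denote the signature of a surface $X$.

\begin{propd*}
Let $\pi:X \to B$ be a surjective morphism with connected fibers from a smooth complex projective surface to a smooth curve. If $\cE$ is a vector bundle of rank $r$ with no cohomology on a general fiber, then
\[
{\rm length}\,(R^{1}\pi_{\ast}\cE) \geq r\,\sigma(X)/8.
\]
When $\pi$ is smooth of genus at least $2$, equality is attained in every rank after a finite base change.
\end{propd*}

These results fall short of the absolute existence problem. They give no new variety without Ulrich sheaves, and they do not decide whether, for instance, every Fano variety has one. We also do not know whether $\pi$-acyclic bundles of rank divisible by $p$ exist in the situation at the end of Corollary C.

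\section{Preliminaries}

Until Section \ref{ss:jump}, $\pi:X \to B$ is a smooth projective morphism of noetherian schemes whose geometric fibers are connected curves of genus $g \geq 2$. We put $\omega=\omega_{X/B}$, $\bE=\pi_{\ast}\omega$ and $\cH=\cH^{1}_{\rm dR}(X/B)$. The terms of \eqref{eq:hodge} are locally free and their formation commutes with base change. Serre duality identifies $R^{1}\pi_{\ast}\cO_{X}$ with $\bE^{\vee}$. By cohomology and base change, a nonzero vector bundle $\cE$ is $\pi$-acyclic if and only if $R\pi_{\ast}\cE=0$, and the set of points of $B$ over which a given bundle has no cohomology is open.

Recall from \cite{KMS} that for a finite flat morphism $f$, a sheaf $\cE$ is \textit{$f$-Ulrich} if $f_{\ast}\cE$ is trivial.

\begin{lma}
\label{lma:transfer}
\begin{itemize}
\item[(i)] Let $B' \to B$ be finite, flat and surjective. If $X'=X\times_{B}B' \to B'$ admits an acyclic bundle, then so does $\pi$.
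\item[(ii)] Suppose $B$ is a variety over an algebraically closed field, $Y$ is a smooth projective curve, and $f:X \to Y \times B$ is a finite flat $B$-morphism. If there is an $f$-Ulrich bundle of rank $r$, then there is a $\pi$-acyclic bundle of rank $r$.
\end{itemize}
\end{lma}

\begin{proof}
For (i), the direct image of an acyclic bundle under the finite flat map $X' \to X$ is locally free, and it is killed by $R\pi_{\ast}$. For (ii), choose a line bundle $\cM$ on $Y$ without cohomology. If $\cE$ is $f$-Ulrich, then the direct image of $\cE \otimes f^{\ast}(\cM\boxtimes\cO_{B})$ under $f$ is a sum of copies of $\cM \boxtimes \cO_{B}$, so this bundle is $\pi$-acyclic.
\end{proof}

Let $P=X\times_{B}X$, with projections $p_{1},p_{2}$ and diagonal $\Delta$. By a \textit{coordinate} we mean a function $t$ on an open subset of $X$ such that $dt$ generates $\omega$. We then write $z=p_{1}^{\ast}t$ and $w=p_{2}^{\ast}t$. Near $\Delta$, the function $z-w$ generates the ideal of $\Delta$.

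\begin{dfn}
\label{dfn:bergman}
A \textit{Bergman kernel} for $\pi$ is a section of $(\omega\boxtimes\omega)(2\Delta)$ on $P$ which is invariant under exchange of the factors, and which in every coordinate has the form
\[
\Bigl(\frac{1}{(z-w)^{2}}+\textnormal{regular}\Bigr)\,dz\,dw
\]
near $\Delta$.
\end{dfn}

On a single complex curve $C$, two Bergman kernels differ by an element of $\Sym^{2}H^{0}(\omega_{C})$. They therefore form an affine space of dimension $g(g+1)/2$.

\section{The trace of the Szeg\H{o} kernel}

In this section we prove Theorem A. An acyclic bundle first gives a Bergman kernel, and a Bergman kernel then gives a splitting.

\begin{prop}
\label{prop:szego}
To each $\pi$-acyclic bundle $\cE$ whose rank $r$ is invertible on $B$ there is canonically associated a Bergman kernel $\beta_{\cE}$. The section $r\beta_{\cE}$ is additive under direct sums.
\end{prop}

\begin{proof}
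Put $\cE'=\cE^{\vee}\otimes\omega$. Since $\cO_{P}(\Delta)|_{\Delta}\cong\omega^{-1}$, there is an exact sequence
\begin{equation}
0 \to \cE\boxtimes\cE' \to (\cE\boxtimes\cE')(\Delta) \to \mathcal{E}nd(\cE) \to 0,
\end{equation}
whose last term is supported on $\Delta$. Flat base change and the projection formula give
\[
Rp_{2\ast}(\cE\boxtimes\cE')\cong\pi^{\ast}R\pi_{\ast}\cE\otimes\cE'=0,
\]
so $\cE\boxtimes\cE'$ has no cohomology on $P$. Hence the identity of $\cE$ lifts to a unique global section $S$ of $(\cE\boxtimes\cE')(\Delta)$, the \textit{Szeg\H{o} kernel} of $\cE$. In a coordinate and a local frame of $\cE$ we have
\[
S(z,w)=\Bigl(\frac{I}{z-w}+A(z,w)\Bigr)dw,
\]
where $A$ is an $r\times r$ matrix of functions regular near $\Delta$.

View $S$ as a map $p_{2}^{\ast}\cE \to p_{1}^{\ast}\cE\otimes p_{2}^{\ast}\omega(\Delta)$. Its pullback under the exchange of factors is a map $p_{1}^{\ast}\cE \to p_{2}^{\ast}\cE\otimes p_{1}^{\ast}\omega(\Delta)$. We compose the two and set
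\begin{equation}
\beta_{\cE}=-\frac{1}{r}\,\tr\bigl(S(z,w)\,S(w,z)\bigr)\in H^{0}\bigl(P,(\omega\boxtimes\omega)(2\Delta)\bigr).
\end{equation}
This section is symmetric because the trace is cyclic. Near $\Delta$,
\[
\frac{\tr\bigl(S(z,w)S(w,z)\bigr)}{dz\,dw}
=-\frac{r}{(z-w)^{2}}+\frac{\tr A(w,z)-\tr A(z,w)}{z-w}+\tr\bigl(A(z,w)A(w,z)\bigr).
\]
The numerator of the middle term vanishes on $\Delta$, so that term is regular. Thus $\beta_{\cE}$ is a Bergman kernel. By uniqueness, the Szeg\H{o} kernel of a direct sum is the direct sum of the Szeg\H{o} kernels, which gives the additivity.
\end{proof}

\begin{lma}
\label{lma:split}
If $\pi$ admits a Bergman kernel $\beta$, then \eqref{eq:hodge} splits.
\end{lma}

\begin{proof}
Regard $p_{1}:P \to X$ as a family of curves with section $\Delta$. Its relative de Rham complex is $\Omega^{\bullet}=[\cO_{P}\xrightarrow{d_{w}}p_{2}^{\ast}\omega]$, and $R^{1}p_{1\ast}\Omega^{\bullet}=\pi^{\ast}\cH$. Define
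\[
\cK=p_{2}^{\ast}\omega+d_{w}\bigl(\cO_{P}(\Delta)\bigr)\subset p_{2}^{\ast}\omega(2\Delta).
\]
We have $d_{w}\bigl(1/(z-w)\bigr)=dw/(z-w)^{2}$, so $d_{w}$ induces an isomorphism $\cO_{P}(\Delta)/\cO_{P}\to\cK/p_{2}^{\ast}\omega$. It follows that the inclusion of $\Omega^{\bullet}$ in $[\cO_{P}(\Delta)\to\cK]$ is a quasi-isomorphism of complexes of $p_{1}^{-1}\cO_{X}$-modules. We obtain an $\cO_{X}$-linear map
\[
{\rm cl}:p_{1\ast}\cK\to\pi^{\ast}\cH,
\]
which assigns to a differential of the second kind its de Rham class. Up to sign, the composite of ${\rm cl}$ with $\pi^{\ast}\cH\to R^{1}p_{1\ast}\cO_{P}=\pi^{\ast}\bE^{\vee}$ is
\begin{equation}
\label{eq:connect}
p_{1\ast}\cK \to \cK/p_{2}^{\ast}\omega\cong\cO_{P}(\Delta)/\cO_{P}\xrightarrow{\ \partial\ }R^{1}p_{1\ast}\cO_{P},
\end{equation}
where $\partial$ is the connecting homomorphism.

By Definition \ref{dfn:bergman}, $\beta$ is a global section of $\omega\otimes p_{1\ast}\cK$. Applying ${\rm cl}$ gives an element
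\[
s\in H^{0}(X,\omega\otimes\pi^{\ast}\cH)=H^{0}(B,\bE\otimes\cH)={\rm Hom}(\bE^{\vee},\cH).
\]
We compute the image of $s$ in $H^{0}(X,\omega\otimes\pi^{\ast}\bE^{\vee})={\rm Hom}(\pi^{\ast}\bE,\omega)$. By \eqref{eq:connect}, it is given locally by $\pm\,dz\otimes\partial\bigl(1/(z-w)\bigr)$. The Serre pairing of $\partial\bigl(1/(z-w)\bigr)$ with a local section $\eta$ of $\bE$, written as $h(w)\,dw$ near $\Delta$, is the residue along $\Delta$ of $h(w)\,dw/(z-w)$. This residue is $-h(z)$. So, up to a sign depending only on conventions, the image of $s$ is the evaluation map $\pi^{\ast}\bE\to\omega$. The evaluation map corresponds to the identity of $\bE^{\vee}$, and therefore $s$ or $-s$ splits \eqref{eq:hodge}.
\end{proof}

\textit{Proof of Theorem A:} Apply Lemma \ref{lma:split} to the kernel given by Proposition \ref{prop:szego}. \hfill \qedsymbol

\medskip

\textit{Proof of Proposition B:} Let $\Theta\subset\Pic^{g-1}(C)$ be the theta divisor. Fix a symplectic homology basis, with normalized differentials $\eta_{1},\dots,\eta_{g}$, normalized Bergman kernel $\beta_{0}$ and theta function $\theta$. For $\cL\notin\Theta$, with corresponding point $e\in\mathbb{C}^{g}$, Fay's formula (\cite{Fay}, Corollary 2.12) reads
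\[
\beta_{\cL}=\beta_{0}+\sum_{i,j}\frac{\partial^{2}\log\theta}{\partial e_{i}\,\partial e_{j}}(e)\;\eta_{i}\boxtimes\eta_{j}.
\]
Let $Z$ be the irreducible constructible set formed by the kernels $\beta_{\cL}$. We claim that $Z$ lies in no affine hyperplane. Otherwise $\sum q_{ij}\partial_{i}\partial_{j}\log\theta$ would be constant for some nonzero symmetric matrix $(q_{ij})$. Its double pole along $\Theta$ would then vanish, giving $\sum q_{ij}\,\partial_{i}\theta\,\partial_{j}\theta=0$ on $\Theta$. This is impossible, because the Gauss map of $\Theta$ is dominant (\cite{BL}, Proposition 4.4.2).

Take a point of $Z$ as origin, so that the Bergman kernels form a vector space $V$ of dimension $n=g(g+1)/2$ spanned by $Z$. Let $Z_{k}$ be the closure of the $k$-fold sum $Z+\dots+Z$. These irreducible sets increase with $k$. If $Z_{k}=Z_{k+1}$, then $Z_{k}$ is a closed subsemigroup of $V$, hence a linear subspace, hence all of $V$. Consequently $Z_{n}=V$, and the $n$-fold sum contains a dense open set $U$. Since $U+U=V$, the $r$-fold sum is all of $V$ whenever $r\geq 2n$. Every Bergman kernel is thus an average $\frac{1}{r}\sum_{i=1}^{r}\beta_{\cL_{i}}$, and by Proposition \ref{prop:szego} this average is $\beta_{\cL_{1}\oplus\dots\oplus\cL_{r}}$. \hfill \qedsymbol

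\section{The case of complete families}

We now prove Corollary C and Proposition D, and give some examples.

\medskip

\textit{Proof of Corollary C:} We begin with (ii). Let $\cE_{1},\dots,\cE_{m}$ be the given bundles, let $U_{i}\subseteq B$ be the open set over which $\cE_{i}$ has no cohomology, and put $W_{i}=B\setminus U_{i}$. By Theorem A, $\bE|_{U_{i}}$ is a direct summand of $\cH|_{U_{i}}$. Projecting the Gauss-Manin connection \cite{KO} onto this summand gives a connection on $\bE|_{U_{i}}$, and hence on its determinant. The Hodge class $\lambda\in H^{1}(B,\Omega^{1}_{B})$ is the obstruction to a connection on $\det\bE$, so it restricts to zero on $U_{i}$. It therefore lifts to $H^{1}_{W_{i}}(B,\Omega^{1}_{B})$.

Taking the cup product of these lifts, we see that $\lambda^{m}\in H^{m}(B,\Omega^{m}_{B})\cong\bk$ comes from cohomology with support in $W_{1}\cap\dots\cap W_{m}$. This class is the image in $\bk$ of the intersection number $\lambda^{m}$, which is nonzero by hypothesis. So the intersection is nonempty, which proves (ii). The last assertion of the corollary is the case $m=1$.

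Next we prove (i). Suppose that the closed fibers are not all isomorphic. Then there is a smooth projective curve $B' \to B$ over which the moduli map is nonconstant, and $\deg\lambda|_{B'}>0$ by \cite{Ar}. Acyclicity is preserved by base change, so (ii) shows that no $\pi$-acyclic bundle exists.

Conversely, suppose that all closed fibers are isomorphic to $C$. Since $B$ is reduced, $B'={\rm Isom}_{B}(C\times B,X)$ is a finite \'{e}tale cover of $B$, and the family is trivial over $B'$. The pullback to $C\times B'$ of a line bundle on $C$ without cohomology is acyclic, and we conclude by Lemma \ref{lma:transfer}(i). \hfill \qedsymbol

\subsection{Examples}

A \textit{Kodaira fibration} is a non-isotrivial smooth family of curves over a smooth complex projective curve. The classical examples are branched covers $f:X\to Y\times B$ of a product of curves \cite{Ko}.

\begin{cor}
Let $\pi:X\to B$ be a Kodaira fibration.
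\begin{itemize}
\item[(i)] No finite $B$-morphism $f:X\to Y\times B$, with $Y$ a smooth projective curve, admits an $f$-Ulrich sheaf.
\item[(ii)] For any relatively very ample line bundle on $X$, every vector bundle on $X$ fails to be Ulrich on some fiber.
\item[(iii)] If $X$ is embedded over $B$ in $\mathbb{P}^{3}\times B$, then some fiber $C$ satisfies $H^{0}(N_{C|\mathbb{P}^{3}}(-2))\neq 0$.
\end{itemize}
\end{cor}

\begin{proof}
An $f$-Ulrich sheaf is Cohen-Macaulay of dimension $2$ on the smooth surface $X$, so it is locally free. Thus (i) follows from Lemma \ref{lma:transfer}(ii) and Corollary C. Statement (ii) is Corollary C applied to $\cE(-1)$. For (iii), note that $\chi(N_{C|\mathbb{P}^{3}}(-2))=0$ for every smooth space curve. If no fiber had a section, the twisted relative normal bundle would be $\pi$-acyclic.
\end{proof}

\subsection{Jumping fibers}
\label{ss:jump}

For a vector bundle $\cE$ of rank $r$ on a surface, put ${\rm disc}(\cE)=2rc_{2}(\cE)-(r-1)c_{1}(\cE)^{2}$. We use Bogomolov's instability theorem in the following form.

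\begin{thm}
\label{thm:bog}
(\cite{HL}, Theorem 7.3.3) Let $\cE$ be a vector bundle of rank $r$ on a smooth complex projective surface, with ${\rm disc}(\cE)<0$. Then $\cE$ has a saturated subsheaf $\cE_{1}$ of rank $r_{1}$, with $0<r_{1}<r$, such that $\xi=c_{1}(\cE_{1})/r_{1}-c_{1}(\cE)/r$ satisfies $\xi^{2}>0$ and $\xi\cdot H>0$ for every ample class $H$. \hfill \qedsymbol
\end{thm}

\textit{Proof of Proposition D:} Let $F$ be a general fiber, and let $g$ be its genus. Since $\cE|_{F}$ has no cohomology, its slope is $g-1$. It is also semistable, because a subsheaf of larger slope would have a section. A class $\xi$ as in Theorem \ref{thm:bog} would satisfy $\xi\cdot F>0$ by the Hodge index theorem, and would therefore destabilize $\cE|_{F}$. Hence ${\rm disc}(\cE)\geq 0$.

Put $\nu=c_{1}(\cE)/r-K_{X}/2$. Then $\nu\cdot F=0$. As $F^{2}=0$ and $F$ is not numerically trivial, the Hodge index theorem gives $\nu^{2}\leq 0$. By Riemann-Roch,
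\begin{equation}
\label{eq:rr}
\frac{\chi(\cE)}{r}=\frac{\nu^{2}}{2}-\frac{{\rm disc}(\cE)}{2r^{2}}-\frac{\sigma(X)}{8}\leq-\frac{\sigma(X)}{8}.
\end{equation}
The sheaf $\pi_{\ast}\cE$ is torsion-free of rank $0$, so it vanishes, and $R^{1}\pi_{\ast}\cE$ has finite length. That length is therefore $-\chi(\cE)$, and the inequality follows.

Now suppose that $\pi$ is smooth. Every smooth complex curve has a theta characteristic without sections, since the theta constants do not vanish simultaneously. After a finite base change we may thus choose a line bundle $\cL$ on $X$ which restricts to such a theta characteristic on a general fiber. Then $\cL^{2}\otimes\omega_{X}^{-1}$ is pulled back from $B$, because all fibers are irreducible. For $\cE=\cL^{\oplus r}$ we get $\nu^{2}=0$ and ${\rm disc}(\cE)=0$, so \eqref{eq:rr} is an equality. \hfill \qedsymbol

\begin{cor}
Let $\pi:X\to B$ be as in Proposition D, with nodal fibers having $\delta$ nodes in all. If $X$ admits a $\pi$-acyclic bundle, then $\delta\geq 4\deg\lambda$.
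\end{cor}

\begin{proof}
We have $\sigma(X)=K_{X/B}^{2}-8\deg\lambda$, and Noether's formula gives $K_{X/B}^{2}=12\deg\lambda-\delta$. Hence $\sigma(X)=4\deg\lambda-\delta$, and this is at most $0$ by Proposition D.
\end{proof}

\begin{rmk}
Let $\cE$ be an Ulrich bundle on a smooth polarized surface $(S,H)$, and let $X\to\mathbb{P}^{1}$ be the total space of a general pencil in $|H|$. The pullback of $\cE(-1)$ is acyclic on every fiber, and $\sigma(X)=\sigma(S)-H^{2}$. So Proposition D recovers the inequality $\sigma(S)\leq H^{2}$ of \cite{Be,An}. In this sense Anghel's surfaces fail to carry Ulrich bundles because their pencils of hyperplane sections have too few singular members.
\end{rmk}

\end{document}
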